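\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Multipliers that force equidistribution of zeroes]{Multipliers that force equidistribution of zeroes\\ for all power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sequences of multipliers $\xi$ for which the zeroes of the entire function $\sum \xi(n)a(n)z^n$ are equidistributed for \emph{every} sequence $a$, with no assumption on its smoothness or its rate of decay. The criterion is the convergence of a series whose terms measure how small a dyadic block of the power series can be on a large part of the circle.

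The criterion fails whenever $\xi$ is non-zero on a set of positive upper density. It holds (i) for Fej\'er gaps, (ii) when the binary correlations of the support of $\xi$ are small, in particular for the primes, and (iii) almost surely for independent multipliers with $\bP[\xi(n)\ne0]\to0$, however slowly. Thus a transcendental entire function with prime exponents, or with exponents in a random set of density zero, has no finite deficient value, and its $w$-points are equidistributed in angle, whatever its coefficients and its growth.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper answers the following question: \emph{which multipliers $\xi\colon\bZ_+\to\bC$ force the zeroes of the entire function}
\[
F_\xi(z)=\sum_{n\ge0}\xi(n)a(n)z^n
\]
\emph{to be equidistributed, no matter how the sequence $a$ is chosen?}

When $a$ is smooth, much is known. Benatar, Borichev and Sodin \cite{BBS1,BBS2} derived equidistribution, even on local scales, from the binary correlations of $\xi$. In a footnote to \cite[Section~2]{BBS2} they note that their method probably cannot do without smoothness, and they raise the possibility that some form of equidistribution survives for all $a$ with $|\log a(n)|=o(n^2)$. For random signs and phases there are results for arbitrary $a$, due to Littlewood and Offord \cite{LO} and to Nazarov, Nishry and Sodin \cite{NNS}. In those results $a$ is fixed first, and the exceptional event depends on it.

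The known results that hold for all $a$ at once come from the theory of gap series. Put
\[
\Lambda=\{n\colon \xi(n)\ne0\}=\{n_1<n_2<\dots\}.
\]
For functions of finite order, it is enough that $\Lambda$ have density zero (Fabry gaps); see P\'olya \cite{Polya}, Fuchs \cite{Fuchs} and Hayman \cite{Hayman}. For unrestricted growth, Hayman \cite{Hayman} required $n_k>k\log k\,(\log\log k)^{2+\ep}$; see also Offord \cite{Offord}. Murai \cite{Murai} reached Fej\'er's condition $\sum_{n_k>0} 1/n_k<\infty$. He proved that it excludes finite deficient values, and that Fabry gaps do not (see \cite[Problem~2.13]{HL}). Fej\'er's condition is also the limit of all arguments based on the minimum modulus. By a theorem of Macintyre \cite{Macintyre}, whenever it fails there is a transcendental entire function with exponents in $\Lambda$ which is bounded on a ray. To our knowledge, no equidistribution theorem for unrestricted coefficients has gone beyond this condition. The primes just miss it.

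\medskip
Here we give a necessary and sufficient condition. It shows that the size of $\Lambda$ is not what decides the matter. The primes satisfy it, and so do random sets whose density tends to zero arbitrarily slowly, while some sets sparser than the primes do not. The price for this generality is that we work with fixed angles, and not on the local scales of \cite{BBS2}.

\subsection{Universal multipliers}
Let $\bT=\bR/\bZ$ and $e(\theta)=e^{2\pi{\rm i}\theta}$. For an entire function $F$, an arc $I\subset\bT$ and $w\in\bC$, put $M(r)=\max_{|z|=r}|F(z)|$ and
\[
N(r,I,w)=\sum\log\frac r{|z|}.
\]
The sum is over the solutions $z=|z|e(\theta)$ of $F(z)=w$ with $1\le|z|\le r$ and $\theta\in I$, counted with multiplicities.

We treat two settings together. The letter $\bK$ stands for either $\bR_+=[0,\infty)$ or $\bC$.

\begin{definition}
The sequence $\xi$ is \emph{$\bK$-universal} if the following holds for every $a\colon\bZ_+\to\bK$ such that $F=F_\xi$ is a transcendental entire function. There is a set of radii of finite logarithmic measure such that, for every $w\in\bC$, as $r\to\infty$ outside this set,
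\begin{equation}\label{eq:equi}
N(r,I,w)=(|I|+o(1))\log M(r)\qquad\text{uniformly over arcs } I\subset\bT.
\end{equation}
\end{definition}

The case $\bK=\bR_+$ is the setting of \cite{BBS2} without smoothness. The case $\bK=\bC$ is the setting of gap series. It is the stronger property, and it depends only on $\Lambda$.

Relation \eqref{eq:equi} implies that $F$ takes every value infinitely often in every angle, and that it has neither finite deficient values nor finite Borel exceptional values. By Jensen's formula, it also gives
\[
\int_\bT\bigl|\log M(r)-\log|F(re(\theta))|\bigr|\dd\theta=o(\log M(r)),
\]
which is a form of Littlewood's ``pits effect''.

\subsection{The quantity $\omega_\eta(N)$}
Call a closed set $E\subset\bT$ \emph{$\omega$-coarse} if it is a union of arcs of length at least $\omega$. Write $\|g\|=\max_\bT|g|$.

\begin{definition}
For $0<\eta<1$, let $\omega_\eta(N)$ be the supremum of those $\omega\in(0,1]$ for which there are a non-zero polynomial
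\[
g(\theta)=\sum_{N\le n\le8N}\xi(n)a(n)e(n\theta),\qquad a(n)\in\bK,
\]
and an $\omega$-coarse set $E$ with $|E|\ge\eta$, such that
\[
\max_E|g|\le e^{-\omega N}\|g\|.
\]
If there is no such $\omega$, we put $\omega_\eta(N)=0$.
\end{definition}

If a number $\omega$ has this property, then so does every smaller one. Also, $\omega_\eta(N)$ does not decrease when $\eta$ decreases.

\subsection{Main results}

\subsubsection{The criterion}

\begin{theorem}\label{thm:criterion}
The sequence $\xi$ is $\bK$-universal if and only if
\begin{equation}\label{eq:crit}
\sum_{k\ge1}\omega_\eta(2^k)<\infty\qquad\text{for every }\eta\in(0,1).
\end{equation}
\end{theorem}

\subsubsection{Multipliers of positive density}

\begin{theorem}\label{thm:dense}
Suppose that $\Lambda$ has positive upper density. Then there are a positive sequence $a$ and a constant $c>0$ such that $F_\xi$ is a transcendental entire function and
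\[
N(r,\bT,0)\le(1-c)\log M(r)
\]
on a set of radii of infinite logarithmic measure. If $|\xi(n)|\in\{0,1\}$ for all $n$, one can also have $|\log a(n)|=O(n^{3/2})$.
\end{theorem}

Thus none of the six families of multipliers studied in \cite{BBS2} is universal. In particular, for the quadratic phases, the square-free indicator, and the Golay--Rudin--Shapiro and Thue--Morse sequences, the condition $|\log a(n)|=o(n^2)$ does not imply \eqref{eq:equi}. For the random families, the sequence $a$ in Theorem~\ref{thm:dense} depends on the realization of $\xi$.

\subsubsection{Binary correlations and the primes}
Put
\[
b(N)=\max_{l\ge1}\#\{n\colon n,\,n+l\in\Lambda\cap[0,N]\}.
\]

\begin{theorem}\label{thm:pairs}
If $\sum_{k\ge2}2^{-k}b(2^k)\log k<\infty$, then $\xi$ is $\bC$-universal. In particular, \eqref{eq:equi} holds for every transcendental entire function whose exponents are primes or powers of primes.
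\end{theorem}

The hypothesis holds if $b(N)\le N/(\log N\,(\log\log N)^{2+\ep})$ for large $N$. This is Hayman's condition, imposed on pairs of exponents instead of single exponents.

\subsubsection{Random multipliers}

\begin{theorem}\label{thm:random}
Let $\xi(n)$ be independent random variables with $p_n=\bP[\xi(n)\ne0]\to0$. Then, almost surely, $\xi$ is $\bC$-universal.
\end{theorem}

One event of probability one serves all sequences $a$, so $a$ may be chosen after $\xi$ is revealed. In this sense, all three questions of \cite[Problem~2.13]{HL} have a positive answer for almost every set of exponents of density zero. If $p_n$ decreases to a positive limit, then Theorem~\ref{thm:dense} applies almost surely. Hence, for decreasing $p_n$, the condition $p_n\to0$ is necessary as well.

Theorem~\ref{thm:random} rests on a uniform uncertainty principle, which may be useful elsewhere.

\begin{theorem}\label{thm:UP}
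Let $\Lambda$ contain each $n\ge0$ independently with probability $p_n$, and let $\limsup p_n<\eta$. Then, almost surely, for all large $N$,
\[
\|g\|\le\exp(N^{3/4})\max_E|g|
\]
for every trigonometric polynomial $g$ with spectrum in $\Lambda\cap[0,N]$ and every $N^{-1/4}$-coarse set $E$ with $|E|\ge\eta$.
\end{theorem}

\subsubsection{Fej\'er gaps and arithmetic progressions}

\begin{theorem}\label{thm:fejer}
{\rm(i)} If $\sum_{n\in\Lambda,\,n>0}1/n<\infty$, then $\xi$ is $\bC$-universal.

\smallskip\noindent{\rm(ii)} Let $\xi$ be the indicator function of $\bigcup_{k\ge2}\bigl(q_k\bZ\cap[2^k,2^{k+1})\bigr)$, where $1\le q_k\le2^{k-2}$ are integers. If $\sum1/q_k=\infty$, then $\xi$ is not $\bR_+$-universal.
\end{theorem}

Part (i) contains Murai's theorem. Part (ii), with $q_k\simeq k\log k$, gives a set which is sparser than the primes and is not universal. It also shows that the hypothesis of Theorem~\ref{thm:pairs} is sharp up to the factor $\log k$.

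\subsection*{Notation}
\begin{itemize}
\item $C,c$ are positive constants which may change from line to line. Subscripts show what they depend on.
\item $|E|$ is the Lebesgue measure of $E$, with $|\bT|=1$.
\item $E^{-s}=\{\theta\colon[\theta-s,\theta+s]\subset E\}$. If $E$ is $\omega$-coarse and $s\le\omega/4$, then $E^{-s}$ is $\omega/2$-coarse and $|E^{-s}|\ge|E|/2$.
\item $\|g\|_2$ is the norm in $L^2(\bT)$.
\end{itemize}
We use Tur\'an's lemma in Nazarov's form \cite{Nazarov}: if $g(\theta)=\sum c_ne(n\theta)$ has at most $d$ non-zero terms and $|E|>0$, then
\begin{equation}\label{eq:turan}
\sum|c_n|\le(C/|E|)^{d}\sup_E|g|.
\end{equation}

\section{The reader's guide}

Let us call a \emph{valley} a set on which $|F|$ is exponentially smaller than the maximal term. Suppose that a block of terms of degree about $N$ has a valley of width $\omega$ and depth $\omega N$. This valley survives while $\log r$ changes by about $\omega$. So the series in \eqref{eq:crit} is, roughly, the total logarithmic time that $F$ can spend with valleys of measure $\eta$.

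In Section~\ref{sect:subh} we show that, where the valleys have small measure, there are at least as many zeroes as the maximal term predicts. This is a one-sided relative of \cite[Proposition~1]{BBS2}. It allows a small proportion of the cells to be lost completely, and Jensen's formula supplies the opposite inequality.

In Section~\ref{sect:nec} we prove that \eqref{eq:crit} is necessary, by letting blocks with valleys take over one after another. The use of polynomials in $z^q$ for this purpose goes back to Murai \cite{Murai}. Section~\ref{sect:suff} proves sufficiency.

The remaining sections estimate $\omega_\eta(N)$. Tur\'an's lemma charges a constant factor for each exponent, and this is the source of Fej\'er's condition. In Section~\ref{sect:codim} we show that it is enough to pay for the \emph{codimension} of a subspace on which there are no valleys. The reason is that all short translates of a polynomial with a valley also have a valley.

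In Section~\ref{sect:pairs} we bound this codimension by a Hilbert--Schmidt norm, a device familiar from restricted invertibility \cite{BT}. In Section~\ref{sect:random} we bound it by a determinant. That determinant is a non-zero algebraic integer by Chebotar\"ev's theorem, whose relevance to uncertainty principles was shown by Tao \cite{Tao}. Its Galois conjugates are the determinants of the dilated sets, and these have the same distribution. Affine symmetry plays a comparable role in erasure decoding \cite{KKMPSU}.

\section{A subharmonic lemma}\label{sect:subh}

Let $F(z)=\sum c_nz^n$ be a transcendental entire function. We work on the cylinder $\zeta=t+2\pi{\rm i}\theta$ and put
\[
u(t,\theta)=\log|F(e^\zeta)|,\qquad h(t)=\max_n\,(\log|c_n|+nt),\qquad\nu(t)=h'(t+0).
\]
Thus $e^h$ is the maximal term and $\nu$ is the central index. The function $h$ is convex, and $h(t)/t\to\infty$. The measure $n_F=\frac1{2\pi}\Delta u$ counts the zeroes, while $\frac1{2\pi}\Delta h={\rm d}\nu\otimes{\rm d}\theta$.

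Since $\log|c_n|+ns\le h(s)\le h(t)+\nu(s)(s-t)$, for all $n,s,t$ we have
\begin{equation}\label{eq:tail}
\log|c_n|+nt\le h(t)-(n-\nu(s))(s-t).
\end{equation}
Taking $s=t+\rho$ with $\rho>0$ and summing over $n>\nu(s)$, we get
\begin{equation}\label{eq:upper}
u(t,\theta)\le h(t)+\log\bigl(\nu(t+\rho)+1+1/\rho\bigr).
\end{equation}

\begin{proposition}\label{prop:subh}
Let $0<\delta,\rho\le\frac1{10}$, $H>0$ and $s\in\bR$. Suppose that
\begin{itemize}
\item[\rm(a)] $\nu(s+3\rho)-\nu(s-3\rho)\le H/\rho$;
\item[\rm(b)] $u\le h+\delta H$ for $|t-s|\le3\rho$;
\item[\rm(c)] for $|t-s|\le3\rho$, every $\delta\rho/10$-coarse set on which $u(t,\cdot)\le h(t)-\delta H$ has measure less than $\delta^3$.
\end{itemize}
Let $\phi\ge0$ be supported in $[s-\rho,s+\rho]$, with $|\phi^{(j)}|\le C\rho^{-j}$ for $j\le2$, and let $\psi\ge0$ be smooth on $\bT$. Then
\[
\int\phi(t)\psi(\theta)\dd n_F\ge\int\phi\dd\nu\int_\bT\psi-C_\psi\,\delta H/\rho .
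\]
\end{proposition}

\begin{proof}
The function $v=h+\delta H-u$ is non-negative for $|t-s|\le3\rho$. Let $\bar v(\zeta)$ be its mean over the disk $D(\zeta,\delta\rho)$. Call a point $\zeta$ with $|t-s|\le2\rho$ \emph{deep} if $\bar v(\zeta)>20\delta H$.

Let $\zeta$ be deep and $\zeta'\in D(\zeta,\delta\rho)$. The mean of $v$ over $D(\zeta',2\delta\rho)$ exceeds $5\delta H$. By (a), the mean of $h$ over this disk is at most $h(\zeta')+2\delta H$. Since $u$ is subharmonic, $u(\zeta')\le h(\zeta')-2\delta H$. In particular, this inequality holds on the closed square of side $\delta\rho$ centered at $\zeta$. By (c), the union of these squares over all deep points has area at most $C\rho\delta^3$.

Take a smooth partition of unity $(\chi_i)$ on $\bT$. It consists of $O(1/\rho)$ functions, supported on arcs of length $\rho$ with bounded overlap, with $|\chi_i^{(j)}|\le C\rho^{-j}$ for $j\le2$. Let $R_i$ be the $\delta\rho$-neighbourhood of the support of $\phi\chi_i$. Call $i$ \emph{bad} if $R_i$ contains a deep point. Comparing areas, we see that there are at most $C\delta/\rho$ bad indices. For each of them,
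\[
\int\phi\psi\chi_i\dd n_F\ge0\ge\int\phi\dd\nu\int\psi\chi_i-C_\psi H .
\]
If $i$ is not bad, then the integral of $v$ over the support of $\phi\chi_i$ is at most $\iint_{R_i}\bar v\le C\delta H\rho^2$. By Green's formula,
\[
\Bigl|\int\phi\psi\chi_i\dd n_F-\int\phi\dd\nu\int\psi\chi_i\Bigr|
=\frac1{2\pi}\Bigl|\iint v\,\Delta(\phi\psi\chi_i)\Bigr|\le C_\psi\delta H .
\]
Summing over $i$, we obtain the proposition.
\end{proof}

\section{When equidistribution fails}\label{sect:nec}

\subsection{Necessity of the criterion}

\begin{proposition}\label{prop:nec}
Suppose that $\sum_k\omega_\eta(2^k)=\infty$ for some $\eta$. Then there is $a\colon\bZ_+\to\bK$ such that $F_\xi$ is a transcendental entire function and
\[
N(r,\bT,0)\le(1-\eta/4)\log M(r)
\]
on a set of radii of infinite logarithmic measure. If $\bK=\bR_+$, then $a$ can be taken positive. If moreover $|\xi(n)|\in\{0,1\}$ for all $n$, it can be taken with $|\log a(n)|=O(n^{3/2})$.
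\end{proposition}

\begin{proof}
Put $\omega_k=\frac12\omega_\eta(2^k)$ and $\tau_k=2^k\omega_k$. Call $k$ a \emph{record} if $\omega_k>0$ and $2^{k/2}\omega_k>2^{l/2}\omega_l$ for all $l<k$. If $\omega_k>0$ and $k$ is not a record, then $\omega_k\le2^{-(k-l)/2}\omega_l$, where $l$ is the last record before $k$. So the sum of $\omega_k$ over the records diverges.

Fix a large integer $A=A(\eta)$. Choose a residue class modulo $A$ such that the sum over the set $\mathcal K$ of records in this class still diverges. Then
\begin{equation}\label{eq:rec}
\tau_k\ge2^{(k-l)/2}\tau_l\quad\text{and}\quad k-l\ge A\qquad(k,l\in\mathcal K,\ k>l).
\end{equation}

For $k\in\mathcal K$ choose $g_k$ and $E_k$ as in the definition of $\omega_\eta(2^k)$, with $\omega=\omega_k$ and $\|g_k\|=1$. Write $g_k(\theta)=G_k(e(\theta))$, where $G_k$ is an algebraic polynomial. By the maximum principle,
\begin{equation}\label{eq:G}
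\max_{|z|=e^t}\log|G_k|\in[8\cdot2^kt,\,2^kt]\ \ (t\le0),\qquad
\max_{|z|=e^t}\log|G_k|\le8\cdot2^kt\ \ (t\ge0).
\end{equation}
Put $E_k'=E_k^{-\omega_k/4}$, so that $|E_k'|\ge\eta/2$. For $\theta\in E_k'$, apply the two-constants theorem to $G_k(e^\zeta)$ in the left half of the disk $|\zeta-2\pi{\rm i}\theta|<\pi\omega_k/2$. This gives
\begin{equation}\label{eq:valley}
|G_k(e^te(\theta))|\le e^{-\tau_k/2}\qquad(\theta\in E_k',\ -\omega_k/100\le t\le0).
\end{equation}

Now put $t_k=4\sum_{l\in\mathcal K,\,l\le k}\omega_l$, and
\[
F(z)=\sum_{k\in\mathcal K}e^{\tau_k/2}G_k(e^{-t_k}z)+\sum_{n\ge0}\xi(n)a_0(n)z^n,
\qquad a_0(n)=\frac{\exp(-n^{3/2})}{\max(1,|\xi(n)|)}.
\]
Let $r=e^t$ with $t_k-\omega_k/100\le t\le t_k$, where $k\in\mathcal K$ is large. We estimate the terms on the circle $|z|=r$ by \eqref{eq:G}.

The term with index $l>k$ is at most $\exp(\tau_l/2-2^l\cdot4\omega_l)\le e^{-3\tau_l}$. Since $t_k\to\infty$, this also shows that $F$ is entire. By \eqref{eq:rec}, the logarithm of the term with index $l<k$ is at most
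\[
\frac{\tau_l}2+32\sum_{i\in\mathcal K,\ l<i\le k}2^{l-i}\tau_i\le C\,2^{-A/2}\tau_k .
\]
The logarithm of the last series is at most $C(t_k+1)^3\le Ck^3=o(\tau_k)$. So, if $A$ is large, all terms other than the $k$-th together contribute at most $\exp(\eta\tau_k/40)$.

The maximum of the $k$-th term is at least $e^{0.42\tau_k}$, and by \eqref{eq:valley} this term is at most $1$ for $\theta\in E_k'$. Hence $\log M(r)\ge\tau_k/3$, while $\log|F(re(\theta))|\le\eta\tau_k/20$ on $E_k'$. By Jensen's formula,
\[
N(r,\bT,0)\le(1-\eta/2)\log M(r)+\eta\tau_k/20+O(1)\le(1-\eta/4)\log M(r).
\]
The intervals $[t_k-\omega_k/100,t_k]$ are disjoint, and their total length is infinite.

The function $F$ has the form $F_\xi$. It is transcendental, because $\log M(e^{t_k})\ge c2^{k/2}$ while $t_k\le2k$. If $\bK=\bR_+$, then $a\ge a_0>0$. If also $|\xi(n)|\in\{0,1\}$, we may take $\exp(-n^{3/2})\le a(n)\le1+e^n$.
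\end{proof}

\subsection{Multipliers of positive density}

\begin{lemma}\label{lem:density}
If $\omega_\eta(2^k)\to0$ for every $\eta$, then $\Lambda$ has density zero.
\end{lemma}

\begin{proof}
It suffices to treat $\bK=\bR_+$, and we may assume that $|\xi|=1$ on $\Lambda$. Suppose that $\#(\Lambda\cap[N,2N))\ge\ep N$ for infinitely many $N=2^k$. Split these exponents into consecutive groups of $m$ elements, ignoring the remainder. Here $m$ is a large absolute constant.

Let $\chi\ge0$ be a smooth function on the unit circle with mean $1$, supported in one of the four open quadrants. Let $B$ be a group. Expanding $\chi$ in a Fourier series and treating each harmonic separately, we get
\[
\Bigl\|\frac1m\sum_{n\in B}\chi(\xi(n)e(n\theta))-1\Bigr\|_2\le m^{-1/2}\sum_{l\ne0}|\widehat\chi(l)|.
\]
So, if $m$ is large, the points $\xi(n)e(n\theta)$, $n\in B$, meet all four open quadrants for a set of $\theta$ of measure at least $\frac12$. Hence there is $\theta_0$ for which this happens in at least half of the groups. Call these groups good. With $d=\lfloor\ep N/(5m)\rfloor$, there are more than $2d$ good groups when $N$ is large.

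We claim that there are $a(n)\ge0$, $n\in\Lambda\cap[N,2N)$, not all zero, such that
\[
\sum a(n)\xi(n)e(n\theta_0)n^j=0,\qquad0\le j\le d.
\]
If not, the separation theorem gives a complex polynomial $P$ of degree at most $d$ with $\operatorname{Re}[P(n)\xi(n)e(n\theta_0)]>0$ for all these $n$. After a small rotation of $P$, neither $\operatorname{Re}P$ nor $\operatorname{Im}P$ vanishes identically on $\bR$. Together they have at most $2d$ real zeroes. So $P$ stays in one open quadrant on the convex hull of some good group. That group contains an $n$ with $\operatorname{Re}[P(n)\xi(n)e(n\theta_0)]<0$, a contradiction.

Thus $g(\theta)=\sum a(n)\xi(n)e(n\theta)$ has a zero of order greater than $d$ at $\theta_0$. By Taylor's formula and Bernstein's inequality,
\[
|g(\theta)|\le\frac{(4\pi N|\theta-\theta_0|)^{d+1}}{(d+1)!}\,\|g\|\le e^{-d}\|g\|
\qquad(|\theta-\theta_0|\le cd/N).
\]
Therefore $\omega_{c\ep}(N)\ge c\ep$ for infinitely many $N=2^k$, contrary to the assumption.
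\end{proof}

Theorem~\ref{thm:dense} follows from Lemma~\ref{lem:density} and Proposition~\ref{prop:nec}.

\section{Sufficiency of the criterion}\label{sect:suff}

Throughout this section we assume \eqref{eq:crit}.

\subsection{A majorant}
Choose integers $k_i$ with $\sum_{k\ge k_i}i\,\omega_{1/i}(2^k)\le2^{-i}$ for $i\ge2$. Put
\[
\Omega_k'=2^{-k}+\sum_{i\colon k_i\le k}i\,\omega_{1/i}(2^k),\qquad
\Omega_k=\sum_{l\ge1}2^{-|k-l|/2}\Omega_l',\qquad\tau_k=2^k\Omega_k.
\]
Then
\begin{equation}\label{eq:Omega}
\sum\Omega_k<\infty,\qquad2^{-1/2}\le\frac{\Omega_{k+1}}{\Omega_k}\le2^{1/2},\qquad
\omega_\eta(2^k)=o(\Omega_k)\ \text{ for every }\eta.
\end{equation}
In particular, $\Omega_k\ge c2^{-k/2}$, with $c$ depending on $\xi$.

\begin{lemma}\label{lem:filter}
Fix $\kappa,\eta\in(0,1)$, and let $k$ be large. Let $g(\theta)=\sum_{n\ge0}b_ne(n\theta)$ be an absolutely convergent series with $b_n\in\xi(n)\bK$ for $n\ge1$. Suppose that
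\[
\max_n|b_n|=|b_{n_0}|=1\qquad\text{for some }n_0\in[2^k,2^{k+1}).
\]
Then $\max_E|g|>e^{-\kappa\tau_k}$ for every $\kappa\Omega_k$-coarse set $E$ with $|E|\ge\eta$.
\end{lemma}

\begin{proof}
Suppose not. Put $N=2^{k-1}$, and let $j$ be the largest even integer not exceeding $\kappa\Omega_kN/4$. Convolve $g$ $j$ times with the function $\frac N2e(n_0\theta)\mathbf 1_{[-1/N,1/N]}(\theta)$. The result is bounded by $e^{-\kappa\tau_k}\le e^{-j}$ on $E'=E^{-\kappa\Omega_k/4}$. Its coefficients are
\[
b_n\Bigl(\frac{\sin(2\pi(n-n_0)/N)}{2\pi(n-n_0)/N}\Bigr)^j .
\]
For $n\ge1$ they lie in $\xi(n)\bK$, because $j$ is even.

If $n\notin[N,8N]$, then $|n-n_0|>N$. The moduli of these coefficients add up to at most $2N(2\pi)^{-j}\le e^{-j}$, since $j\ge c\kappa\sqrt N$. Discard them. We obtain a polynomial $\widetilde g$ with $\|\widetilde g\|\ge1$ and $|\widetilde g|\le2e^{-j}$ on $E'$. Hence $\omega_{\eta/2}(N)\ge\kappa\Omega_k/5$, which contradicts \eqref{eq:Omega} for large $k$.
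\end{proof}

\subsection{Regular radii}
Let $F_\xi$ be a transcendental entire function with $a(n)\in\bK$. Fix $w\in\bC$, and apply the notation of Section~\ref{sect:subh} to $F=F_\xi-w$. For large $t$, the functions $h$ and $\nu$ do not depend on $w$. We add $0$ to $\Lambda$. By Lemma~\ref{lem:density}, $\Lambda$ has density zero.

Let $t_k=\inf\{t\colon\nu(t)\ge2^k\}$. Call $T$ \emph{regular} if $|T-t_k|>\Omega_k$ for all $k$. The set of non-regular $T$ has finite measure, and up to a bounded set it does not depend on $w$.

From now on $T$ is large and regular, and $K$ is defined by $t_K<T<t_{K+1}$. Then
\begin{equation}\label{eq:hT}
h(T)\ge h(t_K)+2^K(T-t_K)\ge\tau_K\ge c2^{K/2}.
\end{equation}
Apply \eqref{eq:upper} with $\rho=\Omega_{K+1}$. Since $T+\rho<t_{K+1}$, we get
\begin{equation}\label{eq:Mh}
\log M(e^T)=h(T)+O(K)=(1+o(1))h(T).
\end{equation}
Note also that
\begin{equation}\label{eq:total}
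\int_0^T(T-t)\dd\nu(t)=h(T)+O(T)=(1+o(1))h(T).
\end{equation}

We will show that, for every smooth $\psi\ge0$ on $\bT$,
\begin{equation}\label{eq:goal}
\int_{0\le t\le T}(T-t)\psi(\theta)\dd n_F\ge\Bigl(\int_\bT\psi-o(1)\Bigr)h(T).
\end{equation}
This is enough. Indeed, \eqref{eq:goal} and \eqref{eq:Mh} give the lower bound in \eqref{eq:equi} for each fixed arc. By Jensen's formula, $N(r,\bT,w)\le\log M(r)+O(1)$. So the lower bound for the complementary arc gives the upper bound. Uniformity in $I$ follows from monotonicity.

\subsection{A partition of unity}
Fix a small $\delta>0$. Take a Whitney partition of unity $(\phi_j)$ on $(-\infty,T)$ with the following properties:
\begin{itemize}
\item $\phi_j$ is supported in $[s_j-\rho_j,s_j+\rho_j]$, where $\rho_j=\frac1{10}\min(1,T-s_j)$;
\item $|\phi_j^{(l)}|\le C\rho_j^{-l}$ for $l\le2$;
\item the intervals $[s_j-6\rho_j,s_j+6\rho_j]$ have bounded overlap.
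\end{itemize}
Put $\Phi_j(t)=(T-t)\phi_j(t)$. Suppose that conditions (a)--(c) of Proposition~\ref{prop:subh} hold with $s_j$, $\rho_j$ and some $H_j$. Applying the proposition to $\Phi_j/(T-s_j)$, we get
\begin{equation}\label{eq:local}
\int\Phi_j\psi\dd n_F\ge\int\Phi_j\dd\nu\int_\bT\psi-C_\psi\,\delta\,(T-s_j)H_j/\rho_j .
\end{equation}
We will use \eqref{eq:local} for some of the indices $j$ and discard the others. The \emph{loss} from the discarded indices is the part of \eqref{eq:total} that they carry.

First we discard the indices with $s_j<1$, at a loss $O(T)$. We also discard those with $s_j>T-\delta\Omega_K$. By \eqref{eq:hT}, the loss is at most $2\delta\Omega_K\nu(T)\le4\delta h(T)$.

\subsection{Intervals close to $T$}
Let $T-1<s_j\le T-\delta\Omega_K$. Put
\[
\nu^+=\nu(s_j+5\rho_j),\qquad H_j=\rho_j\nu^+ .
\]
Condition (a) is clear.

Let $|t-s_j|\le5\rho_j$, and define $k$ by $2^k\le\nu(t)<2^{k+1}$. Then $k\le K$, and $k$ is large because $t\ge T-2$. We claim that
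\begin{equation}\label{eq:rho}
\rho_j\ge\delta\Omega_k/10 .
\end{equation}
For $k=K$, this follows from the restriction on $s_j$. For $k<K$ we have $t<t_{k+1}<T$, and regularity gives
\[
15\rho_j\ge T-t>\Omega_{k+1}\ge\Omega_k/2 .
\]

Taking $t=s_j+5\rho_j$ in \eqref{eq:rho}, we find that $\rho_j\ge c\delta/\sqrt{\nu^+}$. So $\delta H_j\ge c\delta^2\sqrt{\nu^+}$, and \eqref{eq:upper} yields (b).

Next let $|t-s_j|\le3\rho_j$, and put $\kappa=\delta^2/100$. By \eqref{eq:rho},
\[
\delta\rho_j/10\ge\kappa\Omega_k,\qquad\delta H_j\ge\delta\rho_j2^k\ge\kappa\tau_k .
\]
Hence (c) follows from Lemma~\ref{lem:filter}, applied to $g(\theta)=e^{-h(t)}F(e^te(\theta))$ with $\eta=\delta^3$.

Thus \eqref{eq:local} holds for all these $j$. Since $H_j\le\int_{s_j+5\rho_j}^{s_j+6\rho_j}\nu(t)\dd t$, the error terms add up to at most
\[
C_\psi\delta\sum_jH_j\le C_\psi\delta\int_{T-2}^T\nu(t)\dd t\le C_\psi\delta\,h(T).
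\]

\subsection{Intervals of unit scale}
Let $1\le s_j\le T-1$, so that $\rho_j=\frac1{10}$. Put
\[
y_j=\nu(s_j-\tfrac12),\qquad V_j=\nu(s_j+\tfrac12)-y_j,\qquad W_j=[y_j-V_j,\,y_j+2V_j].
\]
If $V_j=0$, we discard $j$ at no loss. Fix $\lambda>0$, small in terms of $\delta$. Call $j$ \emph{sparse} if $\#(\Lambda\cap W_j)\le\lambda V_j$. Since $y_j\in\Lambda$, a sparse index has $V_j\ge1/\lambda$.

Let $j$ be sparse, and put $H_j=V_j$. Condition (a) is clear. Let $|t-s_j|\le\frac3{10}$. By \eqref{eq:tail} with $s=s_j\pm\frac12$,
\[
\sum_n|c_n|e^{nt}\le(V_j+C)e^{h(t)},\qquad\sum_{n\notin W_j}|c_n|e^{nt}\le Ce^{h(t)-V_j/5}.
\]
The first bound gives (b). The terms with $n\in W_j$ include the maximal one. By \eqref{eq:turan}, on every arc of length $\delta/100$ their sum reaches the modulus
\[
(c\delta)^{\lambda V_j}e^{h(t)}\ge e^{h(t)-\delta V_j/2}.
\]
So there is no such arc on which $u\le h-\delta V_j$, and (c) holds. The error terms in \eqref{eq:local} for the sparse indices add up to at most
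\[
C_\psi\delta\sum_j(T-s_j)V_j\le C_\psi\delta\int_0^T(T-t)\dd\nu\le C_\psi\delta\,h(T).
\]

It remains to bound the loss from the non-sparse indices with $V_j>0$. Let $B$ be the union of the corresponding intervals $[y_j,y_j+V_j]$. Since $\Lambda$ has density zero, there is $X_0$, depending only on $\Lambda$ and $\lambda$, such that $V_j\le\max(y_j,X_0)$ for each of them. So, for $X\ge X_0$, the windows $W_j$ with $y_j\le X$ lie in $(-\infty,3X]$. Pass to a subfamily of these windows with the same union and overlap at most two. This gives
\[
|B\cap[0,X]|\le\frac6\lambda\,\#(\Lambda\cap[0,3X])=o(X),
\]
uniformly in $T$. The ${\rm d}\nu$-mass that the supports of the corresponding $\phi_j$ carry in $[0,t]$ is at most $|B\cap[0,\nu(t)]|$. The loss is therefore at most
\[
\int_0^T|B\cap[0,\nu(t)]|\dd t=o\Bigl(\int_0^T\nu(t)\dd t\Bigr)=o(h(T)).
\]

\subsection{Completing the proof of Theorem~\ref{thm:criterion}}
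Sum \eqref{eq:local} over the retained indices and use \eqref{eq:total}. We find that the left-hand side of \eqref{eq:goal} is at least
\[
\Bigl(\int_\bT\psi-C_\psi\delta-o(1)\Bigr)h(T).
\]
Since $\delta$ is arbitrary, \eqref{eq:goal} follows. This proves sufficiency, and Proposition~\ref{prop:nec} gives necessity. \qed

\begin{proof}[Proof of Theorem~\ref{thm:fejer}]
By \eqref{eq:turan}, $\omega_\eta(N)\le C_\eta\,\#(\Lambda\cap[N,8N])/N$. This gives (i).

For (ii), let $N=2^k$ and $q=q_k$. Let $n_0$ be the least multiple of $q$ with $n_0\ge N$, and let $d=\lfloor N/q\rfloor-1\ge N/(2q)$. The polynomial
\[
g(\theta)=e(n_0\theta)(1+e(q\theta))^d
\]
has non-negative coefficients and spectrum in $\Lambda\cap[N,2N)$, and $\|g\|=2^d\ge e^{N/(3q)}$. It is at most $1$ in modulus on the set where $q\theta\in[\frac13,\frac23]$ modulo $1$. That set is $1/(3q)$-coarse and has measure $\frac13$. Hence $\omega_{1/3}(2^k)\ge1/(3q_k)$, and Theorem~\ref{thm:criterion} applies.
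\end{proof}

\section{Codimension in place of the number of terms}\label{sect:codim}

Let $\mathcal P_N$ be the complex linear space of trigonometric polynomials with spectrum in $\Lambda\cap[0,N]$.

\begin{proposition}\label{prop:codim}
Let $m\ge2$ and $d\ge2N/m$ be positive integers, and let $E\subset\bT$ be non-empty. Suppose that
\[
\|g\|_2\le e^d\sup_E|g|
\]
for all $g$ in a subspace $\mathcal P'\subset\mathcal P_N$ of codimension at most $d$. Then, for every $g\in\mathcal P_N$,
\[
\|g\|\le(Cm)^{4d}\sup_{E+[0,1/m]}|g| .
\]
\end{proposition}

\begin{proof}
Assume that $|g|\le1$ on $E+[0,1/m]$, and put $\alpha=1/(md)$. The $d+1$ translates $g(\cdot+j\alpha)$, $0\le j\le d$, belong to $\mathcal P_N$ and are bounded by $1$ on $E$. So there is a non-zero polynomial $Q(X)=\sum_{j\le d}Q_jX^j$ such that
\[
g_Q=\sum_jQ_j\,g(\cdot+j\alpha)\in\mathcal P'.
\]
Normalize it so that
\[
Q(X)=\prod_{|z_i|\le2}(X-z_i)\prod_{|z_i|>2}(1-X/z_i).
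\]
Then $\sum|Q_j|\le3^d$, and hence, for all $n$,
\begin{equation}\label{eq:Qg}
|Q(e(n\alpha))|\,|\widehat g(n)|=|\widehat{g_Q}(n)|\le\|g_Q\|_2\le(3e)^d .
\end{equation}

On the unit circle, the second product in $Q$ is at least $2^{-d}$ in modulus. By Cartan's lemma \cite[Chapter~I]{Levin}, the first product is at least $(em)^{-d}$ in modulus outside at most $d$ disks whose radii add up to at most $2/m$. Since $N\alpha\le\frac12$, we have
\[
|e(n\alpha)-e(n'\alpha)|\ge4\alpha|n-n'|\qquad(0\le n,n'\le N).
\]
So a disk of radius $R$ contains at most $1+R/(2\alpha)$ of these points, and the exceptional disks together contain at most $2d$ of them. By \eqref{eq:Qg}, all but $2d$ of the coefficients of $g$ are bounded by $B=(6e^2m)^d$.

Write $g=g_1+g_2$, where $g_1$ has at most $2d$ terms and $\|g_2\|\le(N+1)B$. The set $E+[0,1/m]$ contains an arc of length $1/m$, and on this arc $|g_1|\le(N+2)B$. By \eqref{eq:turan},
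\[
\|g_1\|\le(Cm)^{2d}(N+2)B.
\]
It remains to note that $N+2\le md+2\le(2m)^d$.
\end{proof}

\section{Binary correlations}\label{sect:pairs}

\begin{lemma}\label{lem:HS}
Let $|E|>0$. Then $\|g\|_2\le\sqrt2\,\sup_E|g|$ on a subspace of $\mathcal P_N$ of codimension at most $4b(N)/|E|$.
\end{lemma}

\begin{proof}
In the basis of exponentials, the quadratic form $\int_E|g|^2$ on $\mathcal P_N$ has the matrix $|E|\,{\rm Id}+G$. The Hermitian matrix $G$ has zero diagonal, and its other entries are $\widehat{\mathbf 1_E}(n-n')$. Each non-zero difference $n-n'$ occurs at most $b(N)$ times. By Parseval's identity,
\[
\operatorname{tr}G^2\le b(N)\sum_{l\ne0}|\widehat{\mathbf 1_E}(l)|^2\le b(N)|E| .
\]
So at most $4b(N)/|E|$ eigenvalues of $G$ are smaller than $-|E|/2$. On the span of the remaining eigenvectors,
\[
\tfrac12|E|\,\|g\|_2^2\le\int_E|g|^2\le|E|\sup_E|g|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
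Let $N=2^k$ with $k\ge4$. Suppose that $\omega>k^{-2}$, $g$ and $E^*$ satisfy the conditions in the definition of $\omega_\eta(N)$. Put $m=k^3$ and $E=(E^*)^{-1/m}$. Then $|E|\ge\eta/2$ and $E+[0,1/m]\subset E^*$. By Lemma~\ref{lem:HS}, Proposition~\ref{prop:codim} applies to $\mathcal P_{8N}$ with
\[
d=\bigl\lceil8b(8N)/\eta+16N/m\bigr\rceil .
\]
It gives $\omega N\le4d\log(Cm)$. Hence
\[
\omega_\eta(2^k)\le k^{-2}+C_\eta\bigl(2^{-k}b(2^{k+3})+k^{-3}\bigr)\log k .
\]
The right-hand side is summable, and Theorem~\ref{thm:criterion} applies.

For the primes, the upper bound sieve \cite[Theorem~3.11]{HR} gives, uniformly in $1\le l\le N$,
\[
\#\{p\le N\colon p+l\text{ is prime}\}\le C\,\frac l{\varphi(l)}\,\frac N{\log^2N}\le C\,\frac{N\log\log N}{\log^2N},
\]
where $\varphi$ is Euler's function. Higher powers of primes add $O(\sqrt N)$ to $b(N)$. So $2^{-k}b(2^k)\log k\le Ck^{-2}\log^2k$, which is summable.
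\end{proof}

\section{Random multipliers}\label{sect:random}

\subsection{Small singular values of random Fourier matrices}
Let $L$ be a prime, and let $\Theta\subset\bZ/L\bZ$. For $X\subset\bZ/L\bZ$, put
\[
\mathsf F_X=L^{-1/2}\bigl(e(jn/L)\bigr)_{j\in\Theta,\ n\in X}.
\]
This is a submatrix of a unitary matrix, so the eigenvalues of $\mathsf F_X^*\mathsf F_X$ lie in $[0,1]$. Given $d>0$, let $\mathcal N(X)$ be the number of these eigenvalues that are smaller than $e^{-2d}$.

We use Chebotar\"ev's theorem: for prime $L$, every square submatrix of $(e(jn/L))_{j,n\in\bZ/L\bZ}$ is invertible. A proof can be found in \cite{Tao}.

\begin{lemma}\label{lem:galois}
Let $X$ be uniformly distributed among the subsets of $\bZ/L\bZ$ of a given size $i\le\#\Theta$. Then
\[
\bE\,\mathcal N(X)\le\frac{L\log L}{2d}.
\]
\end{lemma}

\begin{proof}
We may assume that $i\ge1$. Fix $\Theta_0\subset\Theta$ of size $i$, and put
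\[
D(X)=\det\bigl(e(jn/L)\bigr)_{j\in\Theta_0,\ n\in X}.
\]
This is a non-zero algebraic integer in $\mathbb Q(e(1/L))$. The automorphism $e(1/L)\mapsto e(s/L)$ sends it to $\pm D(sX)$. Its norm is a non-zero rational integer, so
\[
\sum_{s=1}^{L-1}\log|D(sX)|\ge0 .
\]
Each dilate $sX$ has the same distribution as $X$. Therefore $\bE\log|D(X)|\ge0$. On the other hand, by the Cauchy--Binet formula,
\[
L^{-i}|D(X)|^2\le\det(\mathsf F_X^*\mathsf F_X)\le e^{-2d\,\mathcal N(X)}.
\]
Taking logarithms and then expectations, we obtain the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:UP}}
Choose $p$ and $\eta'$ with $\limsup p_n<p<\eta'<\eta$. By coupling, we may assume that $\Lambda\subset\Lambda'\cup[0,n_1]$. Here $n_1$ is a constant, and $\Lambda'$ contains each integer independently with probability $p$.

Let $N$ be large. Put
\[
m=\lceil N^{0.3}\rceil,\qquad d=\lceil2N/m\rceil,
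\]
and choose a prime $L\in(N,2N]$. We regard $X=\Lambda'\cap[0,L)$ as a subset of $\bZ/L\bZ$. Call $E$ a \emph{grid set} if it is a union of arcs $[l/m,(l+1)/m)$ and $|E|\ge\eta'$. There are at most $2^m$ grid sets.

Fix a grid set $E$, and let $\Theta=\{j\colon j/L\in E\}$. Then $\#\Theta\ge\eta'L-m$, so $\#X>\#\Theta$ with probability at most $e^{-cL}$, where $c=c(p,\eta')$. Conditionally on its size, $X$ is uniformly distributed. By Lemma~\ref{lem:galois},
\[
\bE\,\mathcal N(X)\le\frac{L\log L}{2d}+Le^{-cL}\le\frac d4 .
\]
By Cauchy's interlacing theorem, adding or removing one element of $X$ changes $\mathcal N(X)$ by at most $1$. The bounded differences inequality \cite{McDiarmid} then gives
\[
\bP[\mathcal N(X)\ge d/2]\le\exp\bigl(-d^2/(8L)\bigr)\le\exp(-cN^{0.4}).
\]
This bound is summable over all grid sets and all $N$. So, almost surely, for all large $N$ we have $\mathcal N(X)<d/2$ for every grid set at once.

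Let $g$ have spectrum in $X$, and let its coefficient vector be orthogonal to the eigenvectors counted by $\mathcal N(X)$. Then
\[
\|g\|_2^2\le e^{2d}\,\frac1L\sum_{j\in\Theta}|g(j/L)|^2\le e^{2d}\sup_E|g|^2 .
\]
Within $\mathcal P_N$, these polynomials form a subspace of codimension at most $d/2+n_1+1\le d$. Thus every grid set satisfies the hypothesis of Proposition~\ref{prop:codim}.

Finally, let $E^*$ be $N^{-1/4}$-coarse with $|E^*|\ge\eta$. It has at most $N^{1/4}$ components. Let $E$ be the union of the arcs $[l/m,(l+1)/m)$ contained in $(E^*)^{-1/m}$. Then
\[
|E|\ge\eta-4N^{1/4}/m\ge\eta',\qquad E+[0,1/m]\subset E^*.
\]
By Proposition~\ref{prop:codim}, every $g\in\mathcal P_N$ satisfies
\[
\|g\|\le(Cm)^{4d}\max_{E^*}|g|\le\exp(N^{3/4})\max_{E^*}|g| .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:random}}
Since $p_n\to0$, almost surely the conclusion of Theorem~\ref{thm:UP} holds for every rational $\eta\in(0,1)$. Fix such an $\eta$, and let $N$ be large. If $\omega>N^{-1/4}$ satisfies the conditions in the definition of $\omega_\eta(N)$, then Theorem~\ref{thm:UP}, applied with $8N$, gives $\omega N\le(8N)^{3/4}$. Hence
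\[
\omega_\eta(N)\le5N^{-1/4}.
\]
By monotonicity in $\eta$, condition \eqref{eq:crit} holds with $\bK=\bC$, and Theorem~\ref{thm:criterion} completes the proof. \qed

\end{document}
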